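\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{natbib}
\usepackage{setspace}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{them}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}

\DeclareMathOperator{\co}{co}
\newcommand{\Ofree}{O^{\mathrm{free}}}
\newcommand{\Orec}{O^{\mathrm{rec}}}

\title{Characterizing the Equilibrium Payoff Set of\\ OLG Repeated Games without Records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study overlapping generation repeated games in which a player observes nothing that happened before her birth. There are no messages and no altruism. First, for three or more players, we completely characterize the payoffs of ex post equilibria as overlaps become long, at every positive effective discount factor. The characterization yields a minmax folk theorem with no dimensionality condition. Second, we determine when records of the past matter. With four or more players, they add nothing in the limit. With three players, their absence imposes exactly one more constraint, which can lower welfare. With two players, their absence reduces the game to a sequence of unrelated finitely repeated games. For generic stage games and pure minmax values, the equilibria can be made strict after every history.
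\end{abstract}

\onehalfspacing

\section{Introduction}

An overlapping generation (OLG) repeated game describes an organization that outlives its members. Such an organization can sustain cooperation because the young reward or punish the old, and are later judged by their own juniors for having done so \citep{Cremer,Kandori,Smith}. This argument asks each entrant to react to events that she did not witness.

In this paper, we study what can be sustained when there are no records, so that a player sees only what happens during her own life. Whatever she learns about the past must come from the actions of the incumbents. They are selfish, they have no other way to communicate, and their rewards depend on what she learns. Our purpose is to find out how much of the equilibrium payoff set survives.

First, we characterize this set for every number of players $n\geq 3$, when the length $T$ of an overlap grows and the effective discount factor $\delta^T$ converges to any $\Delta\in(0,1]$. The characterization is recursive and covers both stationary and non-stationary payoffs. It concerns equilibria in which a player's behavior is optimal whatever happened before her birth. One consequence is that every feasible and individually rational payoff of the stage game can be approximated without records. Another is that the players can obtain payoffs outside the convex hull of the stage game payoffs.

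Second, we compare the games with and without records. The answer depends on the number $n-1$ of incumbents who meet an entrant. Three or more incumbents can outvote a liar, and records are worthless in the limit. Two incumbents can expose a lie but cannot show who told it. This adds one constraint, which leaves the folk theorem intact but can rule out efficient intertemporal trade. A single incumbent cannot be made to testify against herself, and all incentives across overlaps disappear. In the Prisoners' Dilemma, for instance, two players always defect, whereas three players can do as well in the limit as with complete records.

\medskip
\textbf{Related Literature}

Our starting point is \citet{KM}, who characterize the feasible payoff set of OLG repeated games and show that it depends only on $\delta^T$. They propose the equilibrium payoff set, and a recursive description of it, as the next question. OLG folk theorems for entrants who observe the past are due to \citet{Salant}, \citet{Kandori}, \citet{Smith}, \citet{Gossner} and \citet{Morooka}. From \citet{Kandori} and \citet{Smith} we take the idea of disciplining a player by a reward phase just before her retirement.

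The best-known results on limited observation of the past are negative. In a consumption-loan model with finite memory, \citet{Bhaskar} shows that transfers cannot be sustained in pure strategies, and that the mixed equilibria that sustain them do not survive small payoff shocks. \citet{BMM} prove a related result for general games with sequential moves. \citet{Yoon} shows that cooperation fails in certain classes of OLG games if entrants see only recent play. Positive results for uninformed entrants include \citet{LM}, \citet{Kobayashi} and \citet{AGL}. In those models, generations can exchange messages, and members of a dynasty or organization have interests in common. To our knowledge, the equilibrium payoff set without these features has not been characterized before.

The constraint that arises with three players is a dynamic version of \emph{joint rationality} in repeated games with incomplete information \citep{Renault,HLT}. There, the unknown state is exogenous and the players live forever. Here, it is the endogenous history, and the players who know it keep retiring. Our construction also uses the cross-checking of reports \citep{BK}, the use of actions as messages \citep{HO,MO}, and the recursive methods of \citet{APS} and \citet{FLM}, which \citet{HR} adapt to finite horizons. The proofs below do not rely on the results of these papers.

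Section \ref{sec:model} describes the model. Section \ref{sec:char} presents the characterization, and Section \ref{sec:comp} compares the games with and without records. Section \ref{sec:ex} gives two examples. Section \ref{sec:ext} extends the characterization to strict equilibria. Section \ref{sec:disc} discusses the scope of the results, and Section \ref{sec:concl} concludes. The longer proofs are in the appendix.

\section{Model}\label{sec:model}

\subsection{Stage Game}

Let $G=(N,(A_i)_i,(u_i)_i)$ be a finite game, with $N=\{1,\dots,n\}$, $n\geq2$ and $A\equiv\prod_iA_i$. Let $V\equiv\co\{u(a):a\in A\}$. Player $i$'s minmax value is $m_i\equiv\min_{\alpha_{-i}}\max_{a_i}u_i(a_i,\alpha_{-i})$, where the opponents mix independently. Inequalities between vectors are coordinatewise. We impose the following throughout.

\begin{ass}\label{ass:1}
Every player has at least two actions, and some $v\in V$ satisfies $v_i>m_i$ for all $i$.
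\end{ass}

\subsection{OLG Repeated Game}

The timing is that of \citet{KM}. Fix $\delta\in(0,1]$ and $T\in\mathbb N$.
\begin{itemize}
\item \emph{Overlap} $k\in\mathbb N$ consists of periods $(k-1)T+1,\dots,kT$. The game $G$ is played in each period.
\item Let $i_k\in N$ be congruent to $k$ modulo $n$. At the start of overlap $k$, a \emph{newcomer} takes role $i_k$, which she keeps for $n$ overlaps. The other $n-1$ players in overlap $k$ are the \emph{incumbents}, and the oldest of them has role $i_{k+1}$. The incumbents of overlap 1 form generation 0.
\item Each player maximizes the expected $\delta$-discounted average of her own payoffs over her life.
\end{itemize}

\begin{ass}
At the start of each period, the living players observe an independent uniform draw from $[0,1]$, produced by a public randomization device (PRD).
\end{ass}

\subsection{Information and Equilibrium}

A \emph{history} lists past PRD draws and realized action profiles. Mixed actions are not observed, and the date is known. In the game \emph{with records}, each player observes the entire history. In the game \emph{without records}, she observes only the part since her birth.

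A \emph{record-free equilibrium} is a strategy profile of the game without records that is subgame perfect in the game with records. This is an ex post requirement: no player uses information from before her birth, and none would gain by learning it. Such a profile is sequentially rational under every system of beliefs. It remains so if entrants receive arbitrary signals about the past. It is \emph{stationary} if all players who enter in the same role use the same strategy.

Our negative results also hold for the weaker notion of \emph{perfect Bayesian equilibrium} (PBE) of the game without records. In a PBE, each player holds a belief about the history before her birth and is sequentially rational given this belief. She updates it from her opponents' actions by Bayes' rule whenever possible, on and off the path.

\section{A Complete Characterization of the Equilibrium Payoff Set}\label{sec:char}

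Let $\omega_t\equiv\delta^{t-1}/\sum_{r=1}^T\delta^{r-1}$ be the weight of the $t$-th period of an overlap. A \emph{plan} is a sequence $x=(x^k)_{k\geq1}$ of points of $V$. The \emph{outcome} of a strategy profile is the plan
$$x^k=\mathbb E\Big[\sum_{t=1}^T\omega_t\,u\big(a((k-1)T+t)\big)\Big].$$
Let $\Ofree(\delta,T)$ be the set of outcomes of record-free equilibria. Let $\Orec(\delta,T)$ be the set of outcomes of subgame perfect equilibria of the game with records.

Let $P_k:\mathbb R^n\to\mathbb R^n$ be the map that sets coordinate $i_k$ to zero. Given $\Delta\in(0,1]$, define the continuation payoffs of a plan by
$$w^k(x)=x^k+\Delta P_{k+1}w^{k+1}(x).$$
The recursion ends after $n$ steps because $P_{k+1}\cdots P_{k+n}=0$. When $\Delta=\delta^T$, the newcomer of overlap $k$ has average payoff $w^k_{i_k}(x)/(1+\Delta+\dots+\Delta^{n-1})$. Thus the outcome determines the payoffs of all generations. A plan is \emph{stationary} if $x^{k+n}=x^k$ for all $k$. The payoff vectors of stationary plans form the feasible payoff set of \citet{KM}.

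Now consider a sequence $(W^k)_{k\geq1}$ of nonempty compact convex subsets of $\mathbb R^n$, and define
$$p_i^k:=\min_{w\in W^k}w_i,\qquad q^k:=p^k-\Delta P_{k+1}p^{k+1}.$$
We think of $W^k$ as the continuation payoffs available at the start of overlap $k$. Then $p_i^k$ is the worst punishment of player $i$, and $q_i^k$ is the part of it attributable to overlap $k$. The sequence \emph{supports} the plan $x$ if, for all $k$,
\begin{align}
&w^k(x)\in W^k\subseteq V+\Delta P_{k+1}W^{k+1},\tag{F}\label{F}\\
&q^k\geq m.\tag{IR}\label{IR}
\end{align}
When $n=3$, we also consider the condition that, for all $k$,
\begin{equation}
\text{some $z^k\in V$ satisfies $z_i^k\leq q_i^k$ for both incumbents $i\neq i_k$.}\tag{JR}\label{JR}
\end{equation}
Let $X(\Delta)$ be the set of plans that some sequence supports. If $n\geq4$, let $X^*(\Delta):=X(\Delta)$. If $n=3$, let $X^*(\Delta)$ be the set of plans supported by a sequence that satisfies \eqref{JR}.

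Two plans are \emph{within $\varepsilon$} if $\|x^k-\hat x^k\|\leq\varepsilon$ for every $k$. Limits of sets of plans are Hausdorff limits in the compact product space $V^{\mathbb N}$. Our first main result is the following.

\begin{them}\label{them:1}
Let $n\geq3$.
\begin{enumerate}
\item For any $\delta$ and $T$, $\Ofree(\delta,T)\subseteq X^*(\delta^T)$.
\item For any $\Delta\in(0,1]$ and $\varepsilon>0$, there is $\bar T$ with the following property. If $T\geq\bar T$ and $|\delta^T-\Delta|\leq1/\bar T$, then every $x\in X^*(\Delta)$ is within $\varepsilon$ of the outcome of a record-free equilibrium. If $x$ is stationary, the equilibrium and its outcome can be chosen stationary.
\end{enumerate}
Moreover, $\Ofree(\delta,T)\to X^*(\Delta)$ as $T\to\infty$ and $\delta^T\to\Delta\in(0,1]$.
\end{them}

In words, with four or more players, promises need only be feasible and respect each player's minmax value. With three players, it must also be feasible to punish the two incumbents at the same time. This joint punishment need not be individually rational for anyone. The sets $W^k$ lie in $\mathbb R^n$ whatever $T$ is, and for stationary plans $n$ such sets suffice.

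The idea of the construction is as follows. At the start of an overlap, the incumbents know a \emph{state}, which is one of finitely many vectors of promised payoffs. They spell it out in binary code with their actions. Later play offsets the payoffs from these few periods, so spelling is costless. If $n\geq4$, everybody follows the majority. If $n=3$ and the incumbents contradict each other, a \emph{dispute} begins. The newcomer does not know who lied, so she plays her part in the joint punishment until somebody confesses. The liar confesses at once, since by \eqref{JR} waiting is worse than her own punishment. Hence nobody expects the joint punishment to last, which is why it need not be an equilibrium. Play in the rest of the overlap determines the next state, and all of the next incumbents witness it.

We use three lemmas, which are proved in the appendix. In each of them, \eqref{JR} is required when $n=3$.

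\begin{lem}\label{lem:1}
The correspondence $X^*$ has a closed graph. Every stationary $x\in X^*(\Delta)$ is supported by a sequence with $W^{k+n}=W^k$ for all $k$.
\end{lem}

Let $B$ be the closed Euclidean unit ball and let $\gamma\in(0,1]$. A plan $x$ is \emph{$\gamma$-supported at $\Delta$} if $\Delta\geq\gamma$ and some sequence $(W^k)$ satisfies, for all $k$ and $i$,
\begin{equation}\label{eq:slack}
w^k(x)+\gamma B\subseteq W^k,\qquad W^k+\gamma B\subseteq V+\Delta P_{k+1}W^{k+1},\qquad q_i^k\geq m_i+\gamma.
\end{equation}
If $n=3$, we also require $z^k\in V$ with $z_i^k+\gamma\leq q_i^k$ for both incumbents. The \emph{stationary case} is the one in which both $x$ and $(W^k)$ have period $n$.

\begin{lem}\label{lem:2}
For any $\Delta\in(0,1]$ and $\varepsilon>0$, there is $\gamma>0$ such that every $x\in X^*(\Delta)$ is within $\varepsilon$ of a plan that is $\gamma$-supported at each $\Delta'\in(0,1]$ with $|\Delta'-\Delta|\leq\gamma$. The stationary case is preserved.
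\end{lem}

That is, the constraints can always be made slack, even if $V$ has low dimension. The reason is that the living players have different horizons. The last lemma contains the construction.

\begin{lem}\label{lem:3}
For any $\gamma\in(0,1]$ and $\varepsilon>0$, there is $\bar T$ such that, if $T\geq\bar T$, every plan that is $\gamma$-supported at $\delta^T$ is within $\varepsilon$ of the outcome of a record-free equilibrium. In the stationary case, the equilibrium and its outcome are stationary.
\end{lem}

\begin{proof}[Proof of Theorem \ref{them:1}]
Part 2 follows from the three lemmas. The convergence follows from parts 1 and 2 and the closed graph. It remains to prove part 1.

Fix a record-free equilibrium with outcome $x$, and let $\Delta=\delta^T$. For a history $h$ of the first $k-1$ overlaps, let $w(h)$ be the vector of continuation payoffs of the players of overlap $k$, scaled so that this overlap has weight one. Let $W^k$ be the closed convex hull of all such vectors. Each $w(h)$ lies in $V+\Delta P_{k+1}W^{k+1}$, and $w^k(x)$ is the expectation of $w(h)$ on the path. This gives \eqref{F}.

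After any $h$, player $i$ can play a static best response in each period of overlap $k$ and then return to her strategy. Thus $w_i(h)\geq m_i+\Delta(P_{k+1}p^{k+1})_i$. Taking the infimum over $h$ gives \eqref{IR}.

Let $n=3$, and let $o$ and $y$ be the older and the younger incumbent. Take two histories $h$ and $h'$. Suppose that, during overlap $k$, player $y$ behaves as she would after $h$ and player $o$ as she would after $h'$. The newcomer's strategy is the same after both. Let $z\in V$ be the resulting expected payoff in the overlap. If the true history is $h$, this play is a deviation by $o$ alone, so $z_o\leq w_o(h)$. If it is $h'$, it is a deviation by $y$ alone, so $z_y+\Delta p_y^{k+1}\leq w_y(h')$. Let $w_o(h)\to p_o^k$ and $w_y(h')\to p_y^k$. Any limit point of $z$ satisfies \eqref{JR}.
\end{proof}

\section{Comparative Statics with Respect to Records}\label{sec:comp}

\subsection{A Folk Theorem without Records}

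\begin{coro}\label{cor:folk}
Let $n\geq3$ and $\Delta\in(0,1]$. Every plan with $x^k\geq m$ for all $k$ belongs to $X^*(\Delta)$. In particular, as $T\to\infty$ and $\delta^T\to\Delta$, every $v\in V$ with $v\geq m$ is a limit of payoffs of stationary record-free equilibria.
\end{coro}

\begin{proof}
Take $W^k=\{w^k(x)\}$. Then $q^k=x^k$, and \eqref{JR} holds with $z^k=x^k$.
\end{proof}

When the minmax point is feasible, the characterization has a closed form. We write $m$ also for the constant plan with value $m$.

\begin{coro}\label{cor:closed}
Let $n\geq3$ and $m\in V$. Then
$$X^*(\Delta)=X(\Delta)=\{x\in V^{\mathbb N}:w^k(x)\geq w^k(m)\text{ for all }k\}.$$
\end{coro}

\begin{proof}
Iterating \eqref{IR} gives $w^k(x)\geq p^k\geq w^k(m)$. Conversely, if $w^k(x)\geq w^k(m)$ for all $k$, take $W^k=\co\{w^k(x),w^k(m)\}$. Then $q^k=m$, and \eqref{JR} holds with $z^k=m$.
\end{proof}

\subsection{The Value of Records}

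The proof of Theorem \ref{them:1} also provides the benchmark needed for the comparison.

\begin{prop}\label{prop:rec}
For any $n\geq2$, Theorem \ref{them:1} holds for subgame perfect equilibria of the game with records, with $\Orec$ and $X$ in place of $\Ofree$ and $X^*$.
\end{prop}

Let $S(\delta,T)$ be the set of subgame perfect average payoffs of the $T$-fold repetition of $G$ with discount factor $\delta$ and a PRD. Our second main result is the following.

\begin{them}\label{them:2}
Take limits as $T\to\infty$ and $\delta^T\to\Delta\in(0,1]$.
\begin{enumerate}
\item If $n\geq4$, then $\lim\Ofree(\delta,T)=\lim\Orec(\delta,T)$.
\item If $n=3$, the same equality holds provided that, for each pair $i,j$, some $z\in V$ has $z_i\leq m_i$ and $z_j\leq m_j$. Without this condition, it can fail.
\item If $n=2$, then $\Ofree(\delta,T)=S(\delta,T)^{\mathbb N}$ for every $\delta$ and $T$. This is also the set of PBE outcomes without records.
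\end{enumerate}
\end{them}

\begin{proof}
Part 1 follows from Theorem \ref{them:1} and Proposition \ref{prop:rec}. So does the equality in part 2, since \eqref{IR} then implies \eqref{JR}. Section \ref{sec:ex2} gives a game in which it fails.

For part 3, playing an unrelated equilibrium of the $T$-fold repetition in each overlap is a record-free equilibrium. Conversely, fix a PBE. The strategy of a newcomer depends only on play in the current overlap. The incumbent best responds to it and then retires, so her value at the start of the overlap is the same after every history. In turn, the newcomer's value in the next overlap does not depend on current play. Both players therefore maximize their payoffs in the current overlap.

For each history $h$ within the overlap, let $\bar\sigma(h)$ be the incumbent's mixed action averaged under the newcomer's belief at $h$. The set of optimal actions of the incumbent at $h$ does not depend on earlier overlaps, so $\bar\sigma(h)$ uses only optimal actions. By Bayes' rule, any continuation strategy gives the newcomer the same expected payoff at $h$ as it would against $\bar\sigma$. Hence $\bar\sigma$ and the newcomer's strategy form a subgame perfect equilibrium of the $T$-fold repetition. It induces the same distribution of play as the PBE, so $x^k\in S(\delta,T)$.
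\end{proof}

By part 3, the condition $n\geq3$ in Corollary \ref{cor:folk} cannot be dropped. If a two-player stage game has a unique Nash equilibrium, its repetition is the only outcome without records.

\section{Examples}\label{sec:ex}

\subsection{The OLG Prisoners' Dilemma}\label{sec:ex1}

Let $A_i=\{0,1\}$, where 1 means cooperation, and let
$$u_i(a)=\frac2{n-1}\sum_{j\neq i}a_j-a_i.$$
For $n=2$, this is the game studied by \citet{KM}. Without records, its only PBE outcome is permanent defection, by Theorem \ref{them:2}.

For $n\geq3$, we have $m=\mathbf 0\in V$. By Corollary \ref{cor:closed}, the limit set consists of the plans with nonnegative continuation payoffs. Since defection guarantees zero, no Nash equilibrium under any information structure attains anything else.

For instance, let $n=3$ and $\Delta=1/2$. Suppose that the newcomer defects and the incumbents cooperate. A player then earns $2,0,0$ in her three overlaps, for an average payoff of $8/7$. This exceeds the payoff 1 from full cooperation, and $(8/7,8/7,8/7)\notin V$.

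\subsection{A Three-player Example in Which Records Raise Welfare}\label{sec:ex2}

Let $A_i=\{0,1\}$ and $g(a)=a_1(1+3a_3)$. Let $u_1=u_3=g$ and $u_2=4-g$. Then $m=(1,0,0)$ and $V=\{(g,4-g,g):g\in[0,4]\}$, so we identify a plan with a sequence $(g^k)$. Let $\delta^T=\Delta=1/2$. The sum of the three average payoffs under a stationary plan, which we call welfare, is
$$4+\frac{5g^1-g^2+3g^3}7.$$
Its maximum, $60/7$, is attained by the plan $x$ with $(g^1,g^2,g^3)=(4,0,4)$. Under this plan, player 1 accepts less than her minmax value in middle age and is compensated when old.

\begin{prop}\label{prop:ex}
With records, stationary equilibria approach welfare $60/7$ as $T\to\infty$. Without records, every PBE with a stationary outcome has welfare at most $59/7$, for every $T$. This bound is attained in the limit.
\end{prop}

Intuitively, player 1 makes her sacrifice only if her compensation can be withdrawn. But player 2 gains from its withdrawal, and he is the only other witness.

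\begin{proof}
Let $W^k=\co\{w^k(x),\,w^k(x)-(3,-3,3)\}$ if $k$ is a multiple of 3, and $W^k=\{w^k(x)\}$ otherwise. Then \eqref{F} holds, $q^1=(4,0,4)$, $q^2=(3/2,4,0)$ and $q^3=(1,0,1)$. Thus $x\in X(1/2)$, and Proposition \ref{prop:rec} gives the first claim.

Fix a PBE without records. For $i=1,2$, let $p_i$ be the infimum of player $i$'s continuation payoff over her information sets at the start of overlap 3. Player 1 knows the entire history. Take a history $h$, and an information set $I$ of player 2 with belief $\mu$. Let $z$ be the expected payoff in overlap 3 when player 2 behaves as after $h$, player 1 behaves as after a history drawn from $\mu$, and the newcomer follows her strategy. Player 1 can obtain $z_1$ after $h$. At $I$, player 2 can obtain $z_2$ in expectation, followed by a nonnegative payoff. Since $z_1+z_2=4$, we get $p_1+p_2\geq4$.

On the path, $4-g^3+\Delta(4-g^4)\geq p_2$. Player 1 can play $a_1=1$ throughout overlap 2, so $g^2+\Delta g^3\geq1+\Delta p_1$. The three inequalities give $g^2+\Delta^2(4-g^4)\geq1$. With $g^4=g^1$, the welfare loss is
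$$\frac{5(4-g^1)+g^2+3(4-g^3)}7\geq\frac17.$$
The plan $(4,1,4)$ has welfare $59/7$, and Corollary \ref{cor:folk} applies to it.
\end{proof}

\section{Extension}\label{sec:ext}

The equilibria constructed for Theorem \ref{them:1} leave players indifferent at some histories. In view of \citet{Bhaskar}, one may suspect that cooperation without records depends on such indifference. In this section, we show that it does not.

Let $m_i^p\equiv\min_{a_{-i}}\max_{a_i}u_i(a)$ be the pure minmax value. Say that $G$ has \emph{no ties} if $u_i(a_i,a_{-i})\neq u_i(a_i',a_{-i})$ whenever $a_i\neq a_i'$. This holds generically. A pure record-free equilibrium is \emph{$\nu$-strict} if, after every history and PRD draw, each one-shot deviation costs the deviator at least $\nu$ units of current stage payoff.

\begin{them}\label{them:3}
Let $n\geq3$. Suppose that $G$ has no ties and that Assumption \ref{ass:1} holds with $m^p$ in place of $m$. Then Theorem \ref{them:1} holds for pure record-free equilibria, with $m^p$ in place of $m$ in \eqref{IR}. The equilibria in part 2 can be chosen $\nu$-strict, where $\nu>0$ depends only on $G$, $\Delta$ and $\varepsilon$.
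\end{them}

Suppose that, in each period, each player privately observes additive shocks to the payoffs of her own actions. Let the shocks be independent, with mean zero and absolute value below $\nu/2$. If the players ignore them, expected continuation payoffs are unchanged, and no current shock makes a deviation profitable. The strategies in Theorem \ref{them:3} therefore remain an equilibrium of the perturbed game.

\section{Discussions}\label{sec:disc}

\subsection{Equilibria That Depend on Beliefs}

Every outcome that we construct is a PBE outcome. The negative results in Theorem \ref{them:2} (part 3) and Proposition \ref{prop:ex} apply to all PBE, and so does the description of the Prisoners' Dilemma. The general upper bound in Theorem \ref{them:1}, however, is proved only for record-free equilibria. In a PBE, the incumbents may use events before the newcomer's birth to correlate their actions against her, so our argument for \eqref{IR} does not apply. We do not characterize all PBE outcomes for general games with $n\geq3$.

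\subsection{How Much Must Be Remembered}

In our equilibria, a player conditions only on the current overlap and, if she was alive, on the preceding one. The number of bits spelled out at each entry depends on the desired accuracy but not on $T$. The share of time spent on informing the newcomer thus vanishes. The construction does use the PRD and a positive limit of $\delta^T$. It does not cover the limit $T\to\infty$ with $\delta<1$ fixed, which \citet{Morooka} studies for the game with records.

\section{Conclusion}\label{sec:concl}

We have characterized the limit payoffs of record-free equilibria in OLG repeated games. The folk theorem holds without records for all stage games satisfying Assumption \ref{ass:1} exactly when there are at least three players. With four or more players, the entire limit equilibrium set is preserved.

A natural next step is to let the living players observe one another with private noise. The incumbents would then no longer agree about the state, and a contradiction between them would not prove that anyone had lied.

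\appendix
\section{Omitted Proofs}

Subtracting constants from payoffs, we assume $m=\mathbf 0$. Fix $D\geq1$ with $\|u(a)\|\leq D$ for all $a$. Let $e_i$ be the $i$-th unit vector, and let $h_K(\lambda)\equiv\max_{w\in K}\lambda\cdot w$ be the support function of a compact convex set $K$. Support functions, and hence the vectors $p^k$ and $q^k$, are linear under Minkowski combinations with nonnegative coefficients.

Write $Q_{k,j}\equiv P_{k+1}\cdots P_{k+j}$, where $Q_{k,0}$ is the identity and $Q_{k,n}=0$. Iterating \eqref{F} shows that every supporting sequence satisfies $W^k\subseteq\sum_{j=0}^{n-1}\Delta^jQ_{k,j}V\subseteq nDB$.

\subsection{Proof of Lemma \ref{lem:1}}

\begin{proof}
The nonempty compact convex subsets of $nDB$ form a compact space in the Hausdorff metric. By a diagonal argument, any sequence of supporting sequences has a subsequence that converges for each $k$. Conditions \eqref{F}, \eqref{IR} and \eqref{JR} are closed in $(\Delta,x,(W^k))$. This proves the first claim.

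Let $x$ be stationary and supported by $(W^k)$. The three conditions are preserved by shifting the index by $n$ and by Minkowski averaging. Hence they hold for the sequence $\frac1M\sum_{l=0}^{M-1}W^{k+ln}$. Its terms with indices $k$ and $k+n$ are at distance at most $2nD/M$. A subsequential limit as $M\to\infty$ has period $n$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:2}}

\begin{proof}
We first find one plan that is supported with slack. Choose $v$ in the relative interior of $V$ with $v_i>0$ for all $i$, and regard it as a constant plan. Let $U:=V-v$ and $\ell_i:=v_i-\min_au_i(a)>0$.

The set $\sum_{j=0}^{n-1}Q_{k,j}U$ is a neighborhood of $\mathbf 0$ in $\mathbb R^n$. Indeed, each summand has $\mathbf 0$ in its relative interior. Moreover, $Q_{k,j}U$ contains a vector whose coordinates $i_{k+1},\dots,i_{k+j}$ vanish and whose coordinate $i_{k+j+1}$ does not. These $n$ vectors span $\mathbb R^n$.

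Take numbers $r_k\in(0,1)$ with period $n$, and $0<\mu<\min_kr_k$. Define
$$\bar W^k:=w^k(v)+r_kU+\sum_{j=1}^{n-1}\mu^j\Delta^jQ_{k,j}U.$$
This is a neighborhood of $w^k(v)$. Also,
$$V+\Delta P_{k+1}\bar W^{k+1}=w^k(v)+U+r_{k+1}\Delta Q_{k,1}U+\sum_{j=2}^{n-1}\mu^{j-1}\Delta^jQ_{k,j}U.$$
Each $Q_{k,j}U$ has a strictly larger coefficient here than in $\bar W^k$. So the right-hand side contains the sum of $\bar W^k$ and a ball around $\mathbf 0$.

As $\mu\to0$, the vectors $q^k$ of the sequence $(\bar W^k)$ converge to $\bar q^k$, where
$$\bar q_i^k=v_i-\ell_ir_k+\Delta\ell_ir_{k+1}\mathbf 1_{\{i\neq i_{k+1}\}}.$$
These numbers are positive if all $r_k$ are small.

If $n=3$, we must also choose $(r_k)$ so that \eqref{JR} holds strictly. The three coordinates are nonzero linear functionals on the span of $U$, and they cannot be pairwise negative multiples of one another. Hence there are two roles and a point $z\in V$ with $z_i<v_i$ for both. Let these roles be the incumbents of overlap $k^*\geq3$, and set
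$$r_{k^*}=r,\qquad r_{k^*-1}=r^2,\qquad r_{k^*-2}=r^3.$$
For small $r$, we have $z_i<\bar q_i^{k^*}$ for both incumbents. For $k\in\{k^*-1,k^*-2\}$, let $o$ and $y$ be the older and the younger incumbent. Let $\underline u\in V$ minimize coordinate $o$, and put $z^k:=v+2r_k(\underline u-v)$. Since $r_{k+1}=r_k/r$, for small $r$ we have $z^k\in V$ and
$$z_o^k=v_o-2\ell_or_k<\bar q_o^k,\qquad z_y^k\leq v_y+4Dr_k<v_y-\ell_yr_k+\Delta\ell_yr_k/r=\bar q_y^k.$$

Now fix a small $\mu$. By periodicity, $(\bar W^k)$ shows that $v$ is $\bar\gamma$-supported at $\Delta$ for some $\bar\gamma>0$.

Let $(W^k)$ support $x\in X^*(\Delta)$, and let $\chi:=\min\{1,\varepsilon/(2D)\}$. The plan $(1-\chi)x+\chi v$ is within $\varepsilon$ of $x$. By linearity, it is $\chi\bar\gamma$-supported at $\Delta$ by the sets $(1-\chi)W^k+\chi\bar W^k$. If we keep these sets and replace $\Delta$ by $\Delta'$, the continuation payoffs, the sets $\Delta P_{k+1}W^{k+1}$ and the numbers $q_i^k$ move by at most $n^2D|\Delta'-\Delta|$. Thus $\gamma:=\chi\bar\gamma/(1+n^2D)$ works. The construction preserves period $n$.
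\end{proof}

\subsection{Proof of Lemma \ref{lem:3}}

\begin{proof}
Let $\Delta=\delta^T$, and let $(W^k)$ show that $x$ is $\gamma$-supported at $\Delta$. For each $i$, fix two distinct actions $a_i^0$ and $a_i^1$, and write $a^0=(a_i^0)_i$. Let $\bar a^i\in A$ maximize $u_i$, with value $\bar u_i>0$. Let $\underline\alpha^i$ be a profile in which the others minmax $i$ and she best responds, so that $u_i(\underline\alpha^i)=0$.

\medskip\noindent\textbf{Constants.} We choose the following in order. They depend only on $G$, $\gamma$ and $\varepsilon$.
\begin{itemize}
\item $\eta:=\gamma/40$, $L:=4(nD+1)$ and $\zeta:=\gamma/(16\sqrt nL)$.
\item $R\in\mathbb N$ is such that every subset of $(nD+1)B$ contains an $\eta$-net with fewer than $2^R$ points.
\item $\beta:=\min\{\varepsilon,\gamma\eta\}/(8nD)$ and $\rho:=\beta\min_i\bar u_i/4$. Then $\rho+2D\beta\leq\gamma\eta$ and $2\beta L\leq2\eta$.
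\item $\bar\omega>0$ satisfies
\begin{equation}\label{eq:omega}
(D+L)R\bar\omega\leq\beta,\qquad(3D+L)\bar\omega\leq\rho/4,\qquad(4D/\zeta+1)^2\bar\omega\leq\rho\gamma/4.
\end{equation}
\end{itemize}
Let $T\geq1/(\gamma\bar\omega)$. Since $\Delta\geq\gamma$, we have $\omega_t\leq\bar\omega$ for all $t$. Let $s_t:=\sum_{r=t}^T\omega_r$ be the weight that remains in period $t$ of an overlap. Let $t^*$ be the last $t$ with $s_t\geq\beta$, and write $s^*:=s_{t^*}$. Then $\beta\leq s^*\leq2\beta$ and $t^*>R+1$.

\medskip\noindent\textbf{The path and the states.} On the equilibrium path in overlap $k$, the players choose $a^0$ in the first $R$ periods. In periods $R+1,\dots,t^*-1$, they play pure profiles drawn by the PRD with mean payoff $x^k$. From period $t^*$ on, they play $\bar a^{i_{k+1}}$, the best profile of the oldest player. Let $\hat x$ be the outcome, and let $\hat w^k:=w^k(\hat x)$. Then
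$$\|\hat x^k-x^k\|\leq2D(R\bar\omega+2\beta)\leq6D\beta\leq\varepsilon.$$
Hence $\|\hat w^k-w^k(x)\|\leq6nD\beta\leq\eta$, and \eqref{eq:slack} gives
\begin{equation}\label{eq:hat}
\hat w^k+(\gamma/2)B\subseteq W^k.
\end{equation}

Let the set of \emph{states} $\Theta^k$ consist of $\hat w^k$ and an $\eta$-net of $W^k+2\eta B$, so that $|\Theta^k|\leq2^R$. Comparing support functions gives
\begin{equation}\label{eq:net}
W^k+\eta B\subseteq\co\Theta^k\subseteq W^k+2\eta B.
\end{equation}
Give the states distinct codes in $\{0,1\}^R$, with $0\cdots0$ for $\hat w^k$. Unused strings are decoded as $\hat w^k$.

In Steps 1--5 we fix $k$, and write $W=W^k$, $P=P_{k+1}$, $o=i_{k+1}$ and $Z=\Delta PW^{k+1}$. We treat overlap $k$ as a $T$-period game with payoff vector $\sum_t\omega_tu(a(t))+\Delta P\theta^+$. Here $\theta^+\in\Theta^{k+1}$ is drawn from a lottery that we assign to each play of the overlap. Define $E_{T+1}:=\Delta P\co\Theta^{k+1}$ and
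$$E_t:=\co\{\omega_tu(\alpha)+\phi(\alpha):\ \phi:A\to E_{t+1},\ \alpha\text{ is a Nash equilibrium of }\omega_tu+\phi\},$$
where $\phi(\alpha)$ is the expectation of $\phi$. By induction, each $E_t$ is compact and convex. Unwinding the recursion, each point of $E_t$ is the payoff from period $t$ on of a subgame perfect equilibrium, for some assignment of terminal lotteries. The strategies and the assignment depend only on events from period $t$ on, and all lotteries can be taken finite. To \emph{continue with} a point of $E_t$ means to use these strategies and this assignment.

\medskip\noindent\textbf{Step 1: The last periods.} We claim that
\begin{equation}\label{eq:end}
Z+\rho PB+[0,s_t\bar u_o]e_o\subseteq E_t\qquad\text{for }t^*\leq t\leq T+1.
\end{equation}
Take $c\in Z+\rho PB$. Let the players choose $\bar a^o$ in all remaining periods regardless of history, and assign the terminal payoff $c-\sum_{r\geq t}\omega_rPu(a(r))$. By \eqref{eq:net}, this lies in $Z+(\rho+2D\beta)PB\subseteq Z+\Delta\eta PB\subseteq E_{T+1}$. Every player other than $o$ is indifferent among all plays, and $o$ plays a static best response. The payoff is $c+s_t\bar u_oe_o$. Using $\underline\alpha^o$ instead gives $c$, and convexity gives \eqref{eq:end}.

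\medskip\noindent\textbf{Step 2: The earlier periods.} Let $\tau_t:=(s_t-s^*)/(1-s^*)$, and define
$$K_1:=W+4\eta B,\qquad K_{t^*}:=Z+2\rho e_o+\rho B,\qquad K_t:=\tau_tK_1+(1-\tau_t)K_{t^*}.$$
We claim that $K_t\subseteq E_t$ for $1\leq t\leq t^*$. For $t=t^*$, this follows from \eqref{eq:end}, since $s^*\bar u_o\geq4\rho$.

We have $h_{K_t}=h_{K_{t+1}}+\omega_t\psi$, where $\psi:=(h_{K_1}-h_{K_{t^*}})/(1-s^*)$. Both $K_1$ and $K_{t^*}$ lie in $(nD+1)B$, so $\psi$ is $L$-Lipschitz, and $|\psi|\leq L$ on the unit sphere. For a unit vector $\lambda$,
$$\psi(\lambda)=h_{K_1}(\lambda)-h_{K_{t^*}}(\lambda)+s^*\psi(\lambda)\leq h_W(\lambda)-h_Z(\lambda)+7\eta.$$
Since $h_W(-e_i)-h_Z(-e_i)=-q_i^k$, condition \eqref{eq:slack} gives
\begin{equation}\label{eq:psi}
\psi(\lambda)\leq h_V(\lambda)-\gamma/2,\qquad\psi(-e_i)\leq-\gamma/2.
\end{equation}

For each unit vector $\lambda$, we now find $\xi:A\to\mathbb R^n$ and a Nash equilibrium $\alpha$ of $u+\xi$ such that, for all $a$,
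\begin{equation}\label{eq:xi}
\|\xi(a)\|\leq4D/\zeta,\qquad\lambda\cdot\xi(a)\leq\gamma/8,\qquad\lambda\cdot(u+\xi)(\alpha)\geq\psi(\lambda)+\gamma/4.
\end{equation}

\emph{Case 1: at least two coordinates of $\lambda$ have absolute value at least $\zeta$.} Let the pure profile $\alpha$ maximize $\lambda\cdot u$. If $a$ differs from $\alpha$ in the action of $i$ only, choose $j\neq i$ with $|\lambda_j|\geq\zeta$ and put $\xi(a):=-2D(e_i-(\lambda_i/\lambda_j)e_j)$. Otherwise put $\xi(a):=\mathbf 0$. Then $\alpha$ is an equilibrium and $\lambda\cdot\xi=0$, so \eqref{eq:psi} gives \eqref{eq:xi}.

\emph{Case 2: there is $i$ with $|\lambda_j|<\zeta$ for all $j\neq i$.} Put $\xi_i:=0$ and $\xi_j:=-u_j$ for $j\neq i$. Then $|\lambda\cdot\xi|\leq\sqrt n\zeta D\leq\gamma/8$. Any profile in which $i$ best responds is an equilibrium of $u+\xi=u_ie_i$. If $\lambda_i>0$, take $\alpha=\bar a^i$. Then $\lambda\cdot(u+\xi)(\alpha)=\lambda_i\bar u_i\geq h_V(\lambda)-\gamma/8$, which suffices by \eqref{eq:psi}. If $\lambda_i<0$, take $\alpha=\underline\alpha^i$. Then $\lambda\cdot(u+\xi)(\alpha)=0$. This suffices because $\|\lambda+e_i\|\leq2\sqrt n\zeta$, and so $\psi(\lambda)\leq\psi(-e_i)+2\sqrt n\zeta L\leq-3\gamma/8$.

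Suppose that $K_{t+1}\subseteq E_{t+1}$, and fix a unit vector $\lambda$. The set $K_{t+1}$ is the sum of $\rho B$ and a compact convex set. Hence there is $c$ with $c+\rho B\subseteq K_{t+1}$ and $\lambda\cdot c+\rho=h_{K_{t+1}}(\lambda)$. Define
$$\phi(a):=c+\rho\lambda+\omega_t\big(\xi(a)-\gamma\lambda/4\big).$$
By \eqref{eq:xi} and \eqref{eq:omega},
$$\|\phi(a)-c\|^2\leq\rho^2-\omega_t\rho\gamma/4+\omega_t^2(4D/\zeta+1)^2\leq\rho^2.$$
So $\phi$ takes values in $E_{t+1}$. The profile $\alpha$ is an equilibrium of $\omega_tu+\phi$, and
$$\lambda\cdot\big(\omega_tu(\alpha)+\phi(\alpha)\big)\geq h_{K_{t+1}}(\lambda)+\omega_t\psi(\lambda)=h_{K_t}(\lambda).$$
Thus $h_{E_t}\geq h_{K_t}$, and the claim follows by backward induction.

\medskip\noindent\textbf{Step 3: The path is enforceable after period $R$.} Assign the state $\theta^+=\hat w^{k+1}$ when the path is followed. For $t\geq R+1$, the payoff from following it from period $t$ on is
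$$\pi(t):=\Delta P\hat w^{k+1}+\begin{cases}(s_t-s^*)x^k+s^*u(\bar a^o)&\text{if }t\leq t^*,\\ s_tu(\bar a^o)&\text{if }t\geq t^*.\end{cases}$$
Use the same formula for $t\leq R$. For $t\geq t^*$ and $i\neq o$, \eqref{eq:hat} gives
$$\pi_i(t)\geq\min_{w\in Z}w_i+\gamma^2/2-2D\beta\geq\min_{w\in Z}w_i+\rho,$$
and $Z\subseteq E_t$ by \eqref{eq:end}.

Next, $\pi_i(t)\geq\min_{w\in K_t}w_i+\rho$ for all $i$ and all $t\leq t^*$. At $t^*$, this follows from the last display if $i\neq o$, and from $\pi_o(t^*)\geq4\rho$ if $i=o$. At $t=1$, it holds because $\|\pi(1)-\hat w^k\|\leq2DR\bar\omega\leq\gamma/2$, so that $\pi(1)\in W$. In between, both sides are affine in $\tau_t$.

After a deviation from the path by player $i$ alone in period $t>R$, continue with a point of $E_{t+1}$ that is worst for her. After a deviation by several players, continue with any point of $E_{t+1}$. Unless $i=o$ and $t\geq t^*$, the deviator gains at most $2D\bar\omega\leq\rho/2$ and then loses at least $\rho$. In the remaining case, she already receives her highest payoff in every period that is left. So the path is part of an equilibrium from period $R+1$ on, with payoff $\pi(R+1)$.

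\medskip\noindent\textbf{Step 4: Disputes, when $n=3$.} Let $y$ be the younger incumbent. For $d\in\{o,y\}$, let $d'$ be the other incumbent. Choose $\underline w^d\in W$ with $\underline w_d^d=p_d^k$, and $c\in Z+2\rho e_o$ with $c_y=\Delta p_y^{k+1}$. For $1\leq t\leq t^*$, define
$$f^d(t):=\tau_t(\underline w^d-3\eta e_d)+(1-\tau_t)\big(c-(\rho/2)e_d\big).$$
These vectors satisfy
\begin{gather}
f^d(t)+(\rho/2)B\subseteq K_t,\qquad f_{d'}^d(t)\geq f_{d'}^{d'}(t)+\rho/2,\label{eq:f1}\\
\|f^d(t)-f^d(t+1)\|\leq L\omega_t,\qquad f_d^d(t)-f_d^d(t+1)\geq\omega_t(z_d^k+\gamma/2)\qquad(t<t^*).\label{eq:f2}
\end{gather}
Indeed, \eqref{eq:f1} holds at $t=1$ and $t=t^*$, and hence in between. For \eqref{eq:f2}, note that $f^d(t)-f^d(t+1)=\omega_t\kappa$, where $\kappa:=(f^d(1)-f^d(t^*))/(1-s^*)$ has norm at most $L$. Moreover, $(1-s^*)\kappa_d\geq q_d^k-5\eta$, so $\kappa_d\geq q_d^k-7\eta\geq z_d^k+\gamma/2$.

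In a \emph{dispute}, one incumbent is \emph{guilty}, and both incumbents know which one. In each period $t<t^*$ of a dispute, the PRD draws a pure profile $\tilde a$ with $\mathbb E\,u(\tilde a)=z^k$. The newcomer and the innocent incumbent play according to $\tilde a$. The guilty incumbent plays a designated action different from her component of $\tilde a$. Given the realized profile $a$, say that an incumbent $d$ \emph{confesses} if $a_d\neq\tilde a_d$. What follows depends only on public events.
\begin{itemize}
\item If only $d$ confesses, continue with $f^d(t)+\omega_t(u(\tilde a)-z^k-u(a))$.
\item If both confess, continue with $\frac12(f^o(t)+f^y(t))+\omega_t(u(\tilde a)-z^k-u(a))$.
\item If neither confesses and $t+1<t^*$, the dispute goes on with the same guilty player. If neither confesses and $t+1=t^*$, continue with $c-(\rho/2)(e_o+e_y)$.
\end{itemize}
All these points lie in $K_{t+1}$. For the first two, this follows from \eqref{eq:f1}, \eqref{eq:f2} and \eqref{eq:omega}. The last one lies in $c+\rho B$.

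Suppose that $d$ is guilty. Given $\tilde a$, the prescribed play yields $f^d(t)+\omega_t(u(\tilde a)-z^k)$ from period $t$ on. Its expectation is $f^d(t)$. We check one-shot deviations after $\tilde a$ is drawn.

The newcomer's action does not affect this payoff vector. If the innocent player deviates, both incumbents confess, and she loses at least $\rho/4$ by \eqref{eq:f1}. The guilty player obtains the same payoff from all actions that confess. If she does not confess, she obtains $\omega_tu_d(\tilde a)+f_d^d(t+1)$; this is also true when $t+1=t^*$. By \eqref{eq:f2}, she then loses at least $\omega_t\gamma/2$.

Hence a dispute that starts in period $t$ with $d$ guilty is a subgame perfect equilibrium with payoff $f^d(t)$. The newcomer's strategy and the terminal lotteries do not depend on $d$.

\medskip\noindent\textbf{Step 5: The announcement.} Suppose that the incumbents know the state $\theta\in\Theta^k$. In period $t\leq R$, if no dispute has begun, the newcomer plays her component of $a^0$. Each incumbent $i$ plays $a_i^b$, where $b$ is the $t$-th bit of the code of $\theta$. Her action is read as 1 if it is $a_i^1$, and as 0 otherwise.

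If $n\geq4$, the \emph{decoded bit} is the majority of the incumbents' readings, with ties read as 0. If $n=3$ and the two readings agree, it is their common value. If $n=3$ and they differ, a dispute starts in period $t+1$. The guilty player is then the one whose reading differs from $b$.

If $R$ bits are decoded, let $\theta'$ be the corresponding state, and continue with
\begin{equation}\label{eq:announce}
\theta'-\sum_{t=1}^R\omega_tu(a(t)).
\end{equation}
This point lies in $W+(2\eta+DR\bar\omega)B$. Since $h_{K_{R+1}}\geq h_{K_1}-LR\bar\omega$ on the unit sphere, it lies in $K_{R+1}$ by \eqref{eq:omega}. If $\theta'=\hat w^k$ and $a^0$ was played $R$ times, the point equals $\pi(R+1)$. In that case we use the equilibrium of Step 3.

Consider any history in periods $t\leq R$ at which no dispute has begun. If everybody conforms from then on, some state $\theta'$ is decoded, and the total payoff vector is exactly $\theta'$. A one-shot deviation by one player cannot reverse the decoded bit. So it leaves the total payoff unchanged, unless $n=3$ and an incumbent $d$ starts a dispute. She is then guilty, and her total payoff is at most
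$$DR\bar\omega+f_d^d(t+1)\leq p_d^k-3\eta+(D+L)R\bar\omega\leq p_d^k-11\eta/4.$$
By \eqref{eq:net}, conforming gives her $\theta'_d\geq p_d^k-2\eta$.

We have thus obtained, for each $\theta\in\Theta^k$, a subgame perfect equilibrium of the $T$-period game with payoff $\theta$. The newcomer's strategy is the same for all $\theta$, and so is the assignment of terminal lotteries to plays.

\medskip\noindent\textbf{Step 6: Linking the overlaps.} Let the first state be $\hat w^1$. Play in overlap $k$ determines a lottery over $\Theta^{k+1}$. The first PRD draw of overlap $k+1$, which has no other use, resolves this lottery. Every incumbent of overlap $k+1$ observed all of overlap $k$, so she knows the new state. Hence each player's strategy uses only what she has observed since her birth.

By induction on the number of overlaps that a player has left, her continuation payoff in state $\theta$ equals her coordinate of $\theta$. The payoffs in the $T$-period games are therefore the true ones, and no one-shot deviation is profitable after any history of the game with records. Since lives are finite, the profile is a record-free equilibrium.

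On the path, the state in overlap $k$ is $\hat w^k$ and the outcome is $\hat x$. In the stationary case, all choices above can be made with period $n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rec}}

\begin{proof}
The derivation of \eqref{F} and \eqref{IR} in the proof of Theorem \ref{them:1} uses only subgame perfection. The proofs of Lemmas \ref{lem:1} and \ref{lem:2} apply to any $n\geq2$ once the parts about \eqref{JR} are deleted. In the proof of Lemma \ref{lem:3}, omit Step 4. In Step 5, let $\theta'$ be the true state regardless of the actions played, which is possible because everybody now knows it. The remaining steps do not use $n\geq3$.
\end{proof}

\subsection{Proof of Theorem \ref{them:3}}

\begin{proof}
In a pure equilibrium, the opponents' actions are determined by the history and the PRD draw. A static best response then earns at least $m_i^p$, so part 1 follows as before. Lemmas \ref{lem:1} and \ref{lem:2} hold with $m^p$ in place of $m$, by the same proofs. It remains to modify the construction in Lemma \ref{lem:3}.

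Normalize $m^p=\mathbf 0$, take each $\underline\alpha^i$ pure, and choose $D\geq\max_a\|u(a)\|+n$. Let $\nu\in(0,\gamma/2]$ be at most every difference $|u_i(a_i,a_{-i})-u_i(a_i',a_{-i})|$ with $a_i\neq a_i'$. In the definition of $E_t$, require that $\alpha$ be pure and that each deviation lose at least $\nu\omega_t$. These sets are still compact and convex. For a pure profile $\alpha$, define
$$u_i^\alpha(a):=u_i(a)+\nu\mathbf 1_{\{a_i\neq\alpha_i\}}.$$
Where the construction offsets the realized payoff $u(a)$, we offset $u^\alpha(a)$ instead, with $\alpha$ specified below. Since $\|u^\alpha(a)\|\leq D$ and $u^\alpha(\alpha)=u(\alpha)$, all inclusions and the payoffs of the prescribed plays are unchanged.

In Step 1 and in Case 2 of Step 2, let $\alpha$ be the prescribed profile. A player whose payoff is offset now loses $\nu\omega_t$ by deviating. The remaining player loses at least as much, because there are no ties. In Case 1 of Step 2, a deviation loses at least $2n\omega_t$ by the choice of $D$.

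In Step 3, a deviation loses at least $\rho/2\geq\nu\omega_t$, unless the deviator is $o$ and $t\geq t^*$. In that case, she loses at least $\nu\omega_t$ because there are no ties.

In Step 4, let $\alpha$ be $\tilde a$ with the action of each confessing player replaced by her designated action. A deviation by the newcomer, or a confession with another action, now loses $\nu\omega_t$. The other deviations lose at least $\min\{\rho/4,\omega_t\gamma/2\}\geq\nu\omega_t$.

In \eqref{eq:announce}, let $\alpha$ in period $t$ give the newcomer her component of $a^0$, and give each incumbent $i$ the action $a_i^b$ for the decoded bit $b$. A deviation that starts no dispute now loses $\nu\omega_t$. Penalties from earlier periods lower the payoff from conforming by at most $R\bar\omega\leq\eta/4$. So a deviation that starts a dispute loses at least $\eta/2\geq\nu\omega_t$.

The current stage payoff has weight $\omega_t$, so the equilibrium is $\nu$-strict.
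\end{proof}

\end{document}
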